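\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Heis}{\mathrm{H}}

\title{On Bounded Generation for Nilpotent Matrix Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study submonoids of nilpotent groups that are products of finitely many cyclic monoids. Shafrir proved that every finitely generated submonoid has this form when the commutator subgroup has Hirsch length one, and asked which other nilpotent groups have this property. We answer the question completely. A finitely generated nilpotent group has the property if and only if, modulo torsion, it has class at most two and does not contain the free nilpotent group of class two and rank three.
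\end{abstract}

\section{Introduction}

Finitely generated matrix semigroups are easy to specify and hard to describe. Their Membership Problem is undecidable even in a large direct power of the Heisenberg group $\Heis(3,\Z)$ of upper unitriangular $3\times3$ integer matrices~\cite{Rom}. Several positive results for nilpotent groups come from rearranging an arbitrary product of generators into a product of a fixed shape.

The strongest statement of this kind is \emph{bounded generation}. A monoid $M$ is boundedly generated if $M=g_1^*\cdots g_r^*$ for some $g_1,\ldots,g_r\in M$, where $g^*=\{g^n:n\ge0\}$. Membership in $M$ is then an instance of the Knapsack Problem~\cite{KLZ}, and in a nilpotent group it becomes a system of polynomial equations in the $r$ exponents. We say that a group has \emph{property BG} if all its finitely generated submonoids are boundedly generated.

Colcombet, Ouaknine, Semukhin and Worrell~\cite{COSW} decided the Membership and Half-Space Reachability problems for Heisenberg groups. For the second problem they showed that equal generators can be merged into blocks without decreasing the central coordinate. Bodart~\cite{Bod} obtained exact bounded descriptions of all rational subsets of $\Heis(3,\Z)$. Shafrir~\cite{Sha} proved that a nilpotent group $G$ has property BG whenever $[G,G]$ has Hirsch length one, and combined this with a reduction of Bodart to decide membership when the Hirsch length is two. He asked which other nilpotent groups have property BG, and raised the possibility that all groups of class two do. With real exponents, boundedly many blocks do suffice in class two (see~\cite{Sto}), so any obstruction there must be arithmetic.

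Our main result (Theorem~\ref{thm:main}) answers Shafrir's question. A finitely generated nilpotent group has property BG exactly when its rational Lie algebra $\g$ has class at most two and either $\dim[\g,\g]\le2$ or $\g$ has an abelian subalgebra of codimension one. For example, $\Heis(3,\Z)^2$ has the property, and so does $\Z^n\rtimes_A\Z$ whenever $(A-I)^2=0$. The groups $\Heis(3,\Z)^3$ and $\mathrm{UT}(4,\Z)$ do not.

Most of the work is in the positive direction (Theorem~\ref{thm:blocks}), where we follow the strategy of~\cite{COSW}. By the Baker--Campbell--Hausdorff formula, the effect of moving a generator within a product is central, and linear in the generators that it crosses. Cone duality then gives an alternative: either a linear functional is non-positive on all such moves, or the moves produce central elements in opposite directions, and these absorb errors. The new difficulty is that blocks have very different lengths and only a limited number of letters can be moved, so that a real functional does not capture the obstruction. We use functionals with values in a non-archimedean ordered group, and show that in our two cases none exists. Shafrir~\cite{Sha} already suggests working with lexicographically least representatives. Lemma~\ref{lem:count} uses a pigeonhole argument familiar from Eisenbrand and Shmonin~\cite{ES}.

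A related question arises in combinatorics on words. Lejeune, Rigo and Rosenfeld~\cite{LRR} constructed three-letter words with rapidly decreasing block lengths that are alone in their $2$-binomial equivalence class. Their construction rules out property BG for the free group of class two and rank three. Proposition~\ref{prop:free} is thus essentially theirs, and we include a short proof.

Our argument uses compactness. It gives no explicit bound on the number of cyclic factors, and we make no new decidability claim.

\section{Preliminaries}

\paragraph*{Nilpotent groups.}
Let $G$ be a finitely generated nilpotent group. Its elements of finite order form a finite normal subgroup $T$, and $\overline G=G/T$ is isomorphic to a group of unitriangular integer matrices. The logarithms of these matrices span a Lie algebra $\g$ over $\Q$ of the same class as $\overline G$. Every element of $\g$ has a positive integer multiple in $\log\overline G$, and $\dim[\g,\g]$ is the Hirsch length of $[G,G]$ (see~\cite{Seg}). In class two we have
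\begin{equation}\label{eq:bch}
\log(g_1\cdots g_m)=\sum_i\log g_i+\frac12\sum_{i<j}[\log g_i,\log g_j].
\end{equation}
We write $N_{2,3}$ for the free nilpotent group of class two and rank three. Property BG clearly passes to subgroups and quotients.

\paragraph*{Words and rearrangements.}
Let $\Sigma$ be a finite ordered alphabet and $\omega:\Sigma\times\Sigma\to\Z^d$ a skew-symmetric map, extended to words additively in each argument. We use the maximum norm, and fix $C_0\ge1$ with $\|\omega(x,y)\|\le C_0$ for all letters $x,y$. We call $\omega$ \emph{planar} if $d=2$. We say that it has \emph{corank one} if
\[
\omega(x,y)=t_xv_y-t_yv_x\qquad\text{for some }t_x\in\Z,\ v_x\in\Z^d .
\]
In the latter case we order $\Sigma$ so that the letters with $t_x=0$ come first.

A \emph{block} of a word is a maximal factor that is a power of one letter, and a \emph{run} is a finite sequence of consecutive blocks. Put $\alpha(x_1\cdots x_m)=\frac12\sum_{i<j}\omega(x_i,x_j)$. If $w'$ is a rearrangement of the letters of $w$, its \emph{displacement} is $\alpha(w)-\alpha(w')\in\Z^d$. Thus replacing a factor $xu$ by $ux$ has displacement $\omega(x,u)$, and displacements in disjoint factors add. A word is \emph{reduced} if it is lexicographically least among its rearrangements of displacement zero. Factors of reduced words are reduced.

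\begin{lemma}\label{lem:count}
Let a reduced word contain $r$ disjoint pairs of blocks of a letter $x$, all of length at least $m\ge1$. Suppose that moving one $x$ between the blocks of any pair has displacement of norm at most $D$. Then $(m+1)^r\le(2rmD+1)^d$.
\end{lemma}

\begin{proof}
Let $p_i$ be the displacement for the $i$-th pair. As $\omega(x,x)=0$, moving $c_i$ letters in the $i$-th pair for each $i$, where $|c_i|\le m$, has displacement $\sum c_ip_i$. If the inequality fails, two vectors in $\{0,\ldots,m\}^r$ give the same sum. Their difference $c\ne0$ and its negative both give displacement zero. One of them lengthens the leftmost affected block and the other shortens it. That block is followed by a letter other than $x$, so one of the two resulting words is lexicographically smaller.
\end{proof}

\begin{lemma}\label{lem:paths}
For $i=1,\ldots,k$, let $P_i$ be a finite sequence in $\Q^k$ whose consecutive terms are at distance at most $c$. Suppose that its $i$-th coordinate takes a value $\le-R$ and a value $\ge R$, and that its other coordinates have absolute value at most $\eta$. Then every point of norm at most $R-k\eta$ is within $kc$ of $P_1+\cdots+P_k$.
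\end{lemma}

\begin{proof}
Interpolate each sequence linearly between the two given terms, apply the Poincar\'e--Miranda theorem to the sum of the $k$ paths, and round each parameter.
\end{proof}

\paragraph*{Infinite integers.}
Let ${}^*\N\subset{}^*\Q$ be ultrapowers over a non-principal ultrafilter on $\N$. By {\L}o\'s's theorem, the facts above also apply to words with block lengths in ${}^*\N$. We write $a=O(b)$ if $|a|\le Cb$ for some $C\in\N$, and $a\ll b$ if $C|a|<b$ for all $C\in\N$. An element is \emph{infinite} if it is not $O(1)$.

\section{Bounded Generation for Planar and Corank-One Forms}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:blocks}
If $\omega$ is planar or has corank one, then the number of blocks in a reduced word is bounded.
\end{theorem}

Here is the plan. From reduced words with more and more blocks we extract a limit word whose block lengths grow rapidly. We partition the alphabet into big letters, which keep pace with this growth, and small letters, which do not. Duality shows that moves of big letters can cancel any displacement in the span of their commutators. This is where the hypothesis on $\omega$ matters most, and the two cases are treated separately. We then deal with the small letters. The outcome is that an exchange of two adjacent letters can be cancelled elsewhere in the word, so that the word is not reduced.

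\paragraph*{A Limit Word.}
Suppose that reduced words have arbitrarily many blocks, and replace $\Sigma$ by a minimal subalphabet for which this is so. By minimality there is $K$ such that every run of $K$ blocks in a reduced word contains every letter.

\begin{lemma}\label{lem:ray}
There is a sequence of blocks $y_1^{s_1},y_2^{s_2},\ldots$, indexed by the ordinary positive integers and with $s_i\in{}^*\N$, such that:
\begin{enumerate}
\item either all the words $y_1^{s_1}\cdots y_n^{s_n}$ are reduced, or all their reversals are;
\item some $s_i$ is infinite, and for every $i$ there is $j$ with $s_j\ge s_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=5d+1$, $F=2r|\Sigma|$, $L_0=2K$ and $L_{j+1}=(F+1)L_j+F$. Fix $n$ and let $D=\max\{n,C_0L_n,(3r)^{2d}\}$. Write $\max I$ for the largest block length in a run $I$.

A run of $2K$ blocks contains two blocks of any given letter. By Lemma~\ref{lem:count} with $m=1$, a reduced word therefore has only boundedly many disjoint runs $I$ of $2K$ blocks with $\max I\le D$. So there is a reduced word $I_n$ with $L_n$ blocks that contains no such run.

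Let $I$ be a run in $I_n$ with $M=\max I>D$, and put $m=\lceil\sqrt M\rceil$. Moving one letter within $I$ has displacement of norm at most $C_0L_nM\le m^4$. If some letter had $2r$ blocks of length at least $m$ in $I$, Lemma~\ref{lem:count} would give $m^r\le(3rm^5)^d$, that is, $m\le(3r)^d$. This is false, so at most $F$ blocks of $I$ have length at least $\sqrt M$. Avoiding these blocks repeatedly, we obtain runs $I_n\supset\cdots\supset I_0$, where $I_j$ has $L_j$ blocks, $\max I_{j+1}\ge(\max I_j)^2$ and $\max I_0>n$.

The ultraproduct over $n$ gives an infinite nested sequence $I_0\subset I_1\subset\cdots$ with $\max I_0$ infinite. One side of $I_0$ contains a longest block of $I_j$ for infinitely many $j$. List the blocks in that direction, beginning with those of $I_0$.
\end{proof}

We call this sequence the \emph{ray}. Reversing all words and changing the sign of $\omega$ preserves displacements and the hypothesis of the theorem. The lexicographic order enters only through Lemma~\ref{lem:count} and the next lemma, both of which hold for either direction of the ray. Outside the proof of that lemma we may therefore write the ray from left to right.

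Call $v\in\Z^d$ \emph{recurrent} if runs arbitrarily far along the ray have a rearrangement with displacement $v$. The recurrent vectors form a monoid. A \emph{descent} is a factor $ba$ of the reduced word with $a<b$. Some descent occurs infinitely often in the ray.

\begin{lemma}\label{lem:descent}
If a descent occurs infinitely often, and exchanging its letters has displacement $\delta$, then no positive multiple of $-\delta$ is recurrent.
\end{lemma}

\begin{proof}
Since $\delta$ is recurrent, so would be $-\delta$. Choose an occurrence of the descent and, to its right in the reduced word, a run with a rearrangement of displacement $-\delta$. Making both changes gives a smaller word with displacement zero.
\end{proof}

In the corank-one case we can now exclude letters with $t_x=0$. If there is one, then the least letter $z$ has $t_z=0$. Some descent $bz$ occurs infinitely often, and its displacement is a multiple of $v_z$. Define the height of a position as the sum of $t_x$ over the preceding letters. Moving $z$ has displacement $v_z$ times the loss in height. By Lemma~\ref{lem:count} with $r=m=1$ and $D=0$, distinct blocks of $z$ have distinct heights. Take two such blocks and move a letter from one towards the other, until its height has first changed in the direction of the other. The change is at most $\max|t_x|$, and it can have either sign. So a positive and a negative multiple of $v_z$ are recurrent, contradicting Lemma~\ref{lem:descent}. From now on $t_x\ne0$ for all $x$.

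Let $E\subseteq\Q^d$ be the span of all the vectors $\omega(x,y)$. We will prove the following statement.
\begin{quote}
$(\ast)$ There is $C\in\N$ such that, for every $v\in E$, runs arbitrarily far along the ray have a rearrangement with displacement within $C$ of $v$.
\end{quote}
Given $(\ast)$, each $v\in E$ is within $C$ of a recurrent vector, by the pigeonhole principle. The recurrent vectors then lie in no half-space of $E$, so they generate $E$ as a rational cone. This contradicts Lemma~\ref{lem:descent} and proves the theorem. Below, a \emph{constant} is an ordinary number that is independent of $v$ and of the runs chosen.

\paragraph*{Partitioning the Alphabet.}
Let $B$ be the set of elements of ${}^*\Q$ whose absolute value is at most some $s_i$. By Lemma~\ref{lem:ray} it is a ring containing $\Q$. A letter is \emph{big} if the lengths of its blocks are unbounded in $B$, and \emph{small} otherwise. There is at least one big letter. Fix an infinite integer $\sigma\in B$ that bounds the lengths of all blocks of small letters. Every run then contains $O(\sigma)$ small letters. Put
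\[
U=\mathrm{Span}\{\omega(x,y):x,y\text{ big}\},\qquad W=\mathrm{Span}\{\omega(x,y):x\text{ big}\}.
\]
For a rational space $V$, we write $BV$ for the set of $B$-linear combinations of its vectors.

Fix a \emph{tail} of the ray, obtained by dropping finitely many blocks. Choose an initial run of the tail that contains an infinite block of each big letter, and let $\sigma'\in B$ with $\sigma'\ge\sigma$ bound its block lengths. Let $\mathcal N\subset B^d$ be the space of vectors of norm $O(\sigma')$. A \emph{move} takes one big letter from an infinite block of the tail and puts it anywhere in the tail. Let $\mathcal P$ be the set of displacements of moves.

\begin{proposition}\label{prop:cone}
The space $BU$ is contained in the rational cone generated by $\mathcal P\cup\mathcal N$.
\end{proposition}

Suppose that some $a\in BU$ lies outside this cone. By Zorn's lemma, the cone extends to a maximal rational cone $S\subset B^d$ that avoids $a$. If neither $b$ nor $-b$ were in $S$, we could write $a=s+\lambda b=s'-\lambda'b$ with $s,s'\in S$ and $\lambda,\lambda'>0$, and eliminating $b$ would give $a\in S$. So $\Gamma=B^d/(S\cap-S)$ is a totally ordered $\Q$-vector space whose non-positive cone is the image of $S$. The quotient map $\Lambda$ vanishes on $\mathcal N$ but not on $BU$, and is non-positive on $\mathcal P$.

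For a big letter $x$, the function $w\mapsto\Lambda(\omega(x,w))$ on prefixes of the tail is therefore maximal at each infinite block of $x$. On the initial run it is zero. Hence
\begin{equation}\label{eq:max}
\Lambda(\omega(x,w))\le0,\quad\text{with equality if $w$ ends in an infinite block of $x$.}
\end{equation}
Small letters contribute nothing to the left-hand side. We derive a contradiction in each of our two cases.

\paragraph*{Case I: $\omega$ is planar.}
In this case we consider only those big letters $x$ with $\omega(x,y)\neq0$ for some big $y$, and only their blocks. The variable $\ell$ ranges over non-negative elements of $B$. Replace $\Gamma$ by the convex subgroup generated by $\Lambda(BU)$. A \emph{level} is a proper convex subgroup $H$ of $\Gamma$. Levels are nested, and each $\Gamma/H$ is an ordered group. For $0\ne e\in U$ put
\[
Z_e(H)=\{\ell:\Lambda(\ell'e)\in H\text{ for all }\ell'\le\ell\},\qquad Z(H)=\bigcap_eZ_e(H).
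\]
These sets are initial segments closed under addition, so every member is $\ll$ every non-member. The set $Z_e(H)$ depends only on the line $\Q e$, and $Z(H)$ is bounded in $B$. Since $\dim U\le2$, we have $Z_e(H)\cap Z_f(H)=Z(H)$ for independent $e,f$. So at most one line has $Z_e(H)\ne Z(H)$. We call this line, and its non-zero vectors, \emph{special at $H$}.

Let $e=\omega(x,y)\ne0$, and let a block $y^s$ follow a prefix $w$. With $\gamma=-\Lambda(\omega(x,w))$, inequality \eqref{eq:max} and additivity give
\begin{equation}\label{eq:gamma}
\Lambda(se)-\gamma\le\Lambda(\ell e)\le\gamma\qquad(\ell\le s).
\end{equation}
For any given $\ell$ we can take $s\gg\ell$. It follows that every $\ell$ lies in $Z(H)$ for some level $H$, and that every element of $\Gamma$ lies in some level.

Say that $e$ \emph{falls modulo $H$ up to $\ell$} if $\Lambda(\ell'e)\le0$ in $\Gamma/H$ for all $\ell'\le\ell$. In that case $\Lambda(\ell'e)$ is non-increasing in $\ell'$ modulo $H$, and we have:
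\begin{quote}
(F) If $e$ falls modulo $H$ up to $\ell\notin Z_e(H)$, then $\Lambda(\ell e)<0$ in $\Gamma/H$. In particular $-e$ does not fall modulo $H$ up to $\ell$.
\end{quote}
A block $y^s$ is \emph{$H$-visible} to $x$ if $e=\omega(x,y)\neq0$ and $s\notin Z_e(H)$. For the first block that is $H$-visible to $x$, the element $\gamma$ in \eqref{eq:gamma} lies in $H$, so $e$ falls modulo $H$ up to $s$.

\emph{Step 1: every level has a special line.}
Let $y^p$ be the first block that is $H$-visible to some letter $x$. It exists because $Z(H)$ is bounded and our letters are big. Long blocks of $x$ are $H$-visible to $y$, so there is a first block $z^q$ that is $H$-visible to $y$. Put $f=\omega(x,y)$ and $e=\omega(y,z)$.

If $y^p$ were $H$-visible to $z$, it would be the first such block. Then both $e$ and $-e$ would fall modulo $H$ up to $\min(p,q)\notin Z_e(H)$, contrary to (F). Hence, for some $\gamma\in H$,
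\begin{equation}\label{eq:data}
p\in Z_e(H)\setminus Z_f(H),\quad q\notin Z_e(H),\quad
\Lambda(\ell f)\le\gamma\ \ (\ell\le p),\quad \Lambda(\ell e)\le\gamma\ \ (\ell\le q).
\end{equation}
So $e$ is special and $e,f$ is a basis of $U$. Moreover $Z_e(H)$ is bounded, so every letter has an $H$-visible block. We call $(e,f,p,q)$ the \emph{data} of $H$.

\emph{Step 2: the special line and the signs do not depend on the level.}
Put $H_0=0$. Given $H_j$ with data $(e_j,f_j,p_j,q_j)$, let $H_{j+1}$ be the convex subgroup generated by the smaller of $|\Lambda(p_jf_j)|$ and $|\Lambda(q_je_j)|$. By (F) it strictly contains $H_j$. The union of the $H_j$ is $\Gamma$. Indeed, if it were a level $H$, all the data would come from the finitely many blocks up to the first $H$-visible blocks of the various letters, and the sequence could not increase forever.

We show by induction that $e_j$ is parallel to $e_0$, that $\Lambda(\ell e_0)\le0$ for $\ell\le q_j$, and that $\Lambda(\ell f_0)\le0$ for $\ell\le p_j$. For $j=0$ this is \eqref{eq:data}. Assume it for $j$. Let $H=H_{j+1}$ have data $(e,f,p,q)$, and let $H^-\supseteq H_j$ be the largest convex subgroup strictly inside $H$. By the choice of $H$,
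\[
p_j\in Z_{e_0}(H_j)\setminus Z(H^-),\qquad q_j\notin Z_{e_0}(H^-).
\]
In particular $e_0$ is special at all levels from $H_j$ to $H^-$.

If $\ell\in Z_e(H)$, then $\ell\ll q$, so all multiples of $\Lambda(\ell e)$ by positive integers are at most $\gamma\in H$. Thus $e$ falls modulo $H^-$ throughout $Z_e(H)$. Likewise $f$ falls modulo $H^-$ throughout $Z(H)$. It follows that
\begin{equation}\label{eq:incl}
Z(H)\subseteq Z_e(H^-).
\end{equation}
For if $\ell\in Z(H)\setminus Z_e(H^-)$, then $\Lambda(\ell e)<0$ modulo $H^-$ and $\ell\ll p\in Z_e(H)$. Monotonicity would then force $\Lambda(pe)\notin H$.

If $e$ were not parallel to $e_0$, we would have $p_j\in Z_{e_0}(H)=Z(H)\subseteq Z_e(H^-)$. Then $p_j\in Z_e(H^-)\cap Z_{e_0}(H^-)=Z(H^-)$, which is false. So $e$ is parallel to $e_0$.

For $\ell\le q$ outside $Z_e(H^-)$ we have $\Lambda(\ell e)<0$. This follows from (F), applied modulo $H^-$ if $\ell\in Z_e(H)$ and modulo $H$ otherwise. Taking $\ell=\min(q,q_j)$ shows that $e$ is a positive multiple of $e_0$. The elements of $Z_e(H^-)$ are less than $q_j$, so $\Lambda(\ell e_0)\le0$ for all $\ell\le q$.

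Finally write $f=\lambda f_0+\mu e_0$ with $\lambda\ne0$, and let $\ell\le p$ lie outside $Z(H^-)$. If $\ell\in Z(H)$, then $\Lambda(\ell f)<0$ modulo $H^-$, and $\Lambda(\ell e_0)\in H^-$ by \eqref{eq:incl}. Otherwise $\Lambda(\ell f)<0$ modulo $H$, and $\Lambda(\ell e_0)\in H$. Either way $\lambda\Lambda(\ell f_0)<0$. Taking $\ell=\min(p,p_j)$ gives $\lambda>0$. The elements of $Z(H^-)$ are less than $p_j$, so $\Lambda(\ell f_0)\le0$ for all $\ell\le p$. This completes the induction.

As the $H_j$ exhaust $\Gamma$, we conclude that $e_0$ is special at every level, and that
\begin{equation}\label{eq:mono}
\Lambda(\ell e_0)\le0\quad\text{and}\quad\Lambda(\ell f_0)\le0\qquad\text{for all }\ell.
\end{equation}

\emph{Step 3: an infinite descent.}
Put $J_0=0$, and let $J_{k+1}$ be the level generated by the elements $\Lambda(\ell f_0)$ with $\ell\in Z_{e_0}(J_k)$. These are not all zero. By \eqref{eq:mono}, the map $\ell\mapsto|\Lambda(\ell f_0)|$ is additive and non-decreasing, and so
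\[
Z(J_{k+1})=Z_{f_0}(J_{k+1})=Z_{e_0}(J_k)\supsetneq Z(J_k).
\]
By \eqref{eq:data}, the first $J_k$-visible block has length in $Z(J_{k+1})\setminus Z(J_k)$. These blocks are thus distinct for distinct $k$, so the $J_k$ cannot all lie in one level. Each block $y_i^{s_i}$ therefore has a \emph{rank} $r_i=\min\{k:s_i\in Z(J_k)\}\in\N$. The ranks of the blocks of each letter are unbounded.

When $\omega(x,y)=\lambda f_0+\mu e_0\ne0$, put $\varepsilon(x,y)=1$ if $\lambda=0$, and $\varepsilon(x,y)=0$ otherwise. The $i$-th block is $J_k$-visible to $x$ exactly when $r_i-\varepsilon(x,y_i)>k$. Write $x\to y$ if $\lambda>0$, or if $\lambda=0<\mu$. Exactly one of $x\to y$ and $y\to x$ holds.

If $x\to y$, then by \eqref{eq:mono} the vector $e=\omega(x,y)$ falls modulo $J_k$ up to some length outside $Z_e(J_k)$. (For $\lambda>0$, take a length in $Z_{e_0}(J_k)\setminus Z(J_k)$.) By (F), it follows that the first block $J_k$-visible to any letter $x$ has a letter $y$ with $x\to y$.

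A \emph{state} is a pair of indices $(i,j)$ with $y_i\to y_j$. Its \emph{potential} is $r_i+r_j-\varepsilon(y_i,y_j)$. Suppose that $r_i\ge2$, and put $k=r_i-\varepsilon(y_i,y_j)-1\ge0$. Block $i$ is $J_k$-visible to $y_j$. Let $i'$ be the first block with this property. Then $y_j\to y_{i'}$, so $i'<i$, and
\[
r_{i'}-\varepsilon(y_j,y_{i'})\ge r_i-\varepsilon(y_i,y_j).
\]
Thus $(j,i')$ is a state of no smaller potential, in which one index has been decreased.

Infinitely many blocks have rank larger than all earlier blocks. Choose a letter $y$ that carries infinitely many of them, a letter $x$ with $\omega(x,y)\ne0$, and a block $n$ of $x$ with $r_n\ge3$. Put $R=\max_{i\le n}r_i$, and choose one of those blocks of $y$, say block $m$, with $r_m\ge R$. Start from whichever of $(m,n)$ and $(n,m)$ is a state.

At every later state, one index is at most $m$ and has rank at most $r_m$, and the other is at most $n$ and has rank at most $R\le r_m$. The two ranks sum to at least $r_m+r_n-1\ge r_m+2$, so both are at least $2$. Hence the process never stops, although the sum of the indices decreases at each step. This is the required contradiction.

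\paragraph*{Case II: $\omega$ has corank one.}
Put $\mu_x=v_x/t_x$. Then $\omega(x,y)=t_xt_y(\mu_y-\mu_x)$, and $U$ is spanned by the differences $\mu_y-\mu_x$ of big letters.

Suppose first that $t_x$ has the same sign for all big letters. Let $Z$ be the set of $\ell\ge0$ such that $\Lambda(\ell'e)=0$ for all $0\le\ell'\le\ell$ and $e\in U$. It is bounded in $B$. Consider the blocks with length outside $Z$. They are infinite blocks of big letters, and each big letter has infinitely many of them. If $x^s$ and $y^{s'}$ are successive blocks of this kind, then \eqref{eq:max} gives $\Lambda(\ell(\mu_y-\mu_x))\le0$ for $0\le\ell\le s'$.

Take a finite sequence of successive such blocks that contains all big letters and begins and ends with the same letter. Let $s\notin Z$ be the least of their lengths. The differences $\mu_y-\mu_x$ along the sequence sum to zero, so for $\ell\le s$ all the inequalities are equalities. These differences span $U$, so $s\in Z$, a contradiction.

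Suppose now that both signs occur. For a prefix $w$, let $t(w)$ and $v(w)$ be the sums of $t_x$ and $v_x$ over its letters, and call $t(w)$ its height. For big letters with $t_x>0>t_y$, statement \eqref{eq:max} reads
\begin{equation}\label{eq:squeeze}
\Lambda(t(w)\mu_y)\le\Lambda(v(w))\le\Lambda(t(w)\mu_x),
\end{equation}
with equality on the left in infinite blocks of $y$, and on the right in infinite blocks of $x$. The heights are unbounded in $B$. After negating all $t_x$ and $v_x$ if necessary, they are unbounded above. They change in steps of size $O(1)$, so $\Lambda(\ell(\mu_x-\mu_y))\ge0$ for all $\ell\ge0$ in $B$.

Call a block long if its length is not $O(\sigma')$. Given $\ell\gg\sigma'$, choose a prefix of height at least $\ell$ and a later long block whose letter has negative $t$. Let $w$ be a prefix of maximal height before that block. By maximality, the last long block before the end of $w$ has a letter $x$ with $t_x>0$, and the next long block has a letter $y$ with $t_y<0$. Only $O(\sigma')$ letters lie between them, so both equalities in \eqref{eq:squeeze} hold at $w$. Hence $\Lambda(t(w)(\mu_x-\mu_y))=0$, where $t(w)\ge\ell$.

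One pair $x,y$ arises for unboundedly large $\ell$. By monotonicity, $\Lambda$ vanishes on $B(\mu_x-\mu_y)$ for this pair. So $\Lambda(v(w))=\Lambda(t(w)\mu_x)$ for every prefix $w$. Inside an infinite block of a big letter $z$, we also have $\Lambda(v(w))=\Lambda(t(w)\mu_z)$. Comparing two prefixes that end in such a block shows that $\Lambda$ vanishes on $B(\mu_z-\mu_x)$. Thus $\Lambda(BU)=0$, a contradiction. This completes the proof of Proposition~\ref{prop:cone}.

\paragraph*{Absorbing Displacements in $U$.}
Let $\pi:E\to E/U$ be the projection, and fix a basis of $E/U$.

\begin{lemma}\label{lem:absorb}
Let $\rho\in B$. Every tail contains a run with the following property, for some $\bar e\in B\pi(W)$ of norm $O(\sigma)$. Each $v\in BE$ with $\pi(v)=\bar e$ and $\|v\|\le\rho$ is within a constant of a displacement of this run.
\end{lemma}

\begin{proof}
Choose a basis of $U$ consisting of vectors $\omega(x_k,z_k)$ with $x_k,z_k$ big. For each $k$, choose a different block of $z_k$ of length $\gg\rho+\sigma'$. Let $p_k\in\mathcal P$ be the displacement of a move of $x_k$ to the middle of that block, and put $p=\sum p_k$.

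We have $p\in BU+\mathcal N$. By Proposition~\ref{prop:cone}, some multiple $-mp$ with $m\ge1$ is a finite sum of elements of $\mathcal P$ modulo $\mathcal N$. Adding $(m-1)p$, so is $-p$. Perform all these moves together with the moves $p_k$. This is possible because letters are taken only from infinite blocks. Finitely many moves interact by $O(1)$, so the total displacement $e$ is $O(\sigma')$. Only big letters have moved, so $\bar e=\pi(e)$ lies in $B\pi(W)$ and is $O(\sigma)$.

Now slide each of the chosen letters $x_k$ within its block of $z_k$, one position at a time. It crosses copies of $z_k$ and finitely many other big letters. Sliding it by $j$ positions thus changes the displacement by $j\omega(x_k,z_k)+O(1)$, within $BU$ and in steps of norm at most $C_0$. The range of $j$ is $\gg\rho+\sigma'$ in both directions. Apply Lemma~\ref{lem:paths} to the target $v-e\in BU$.
\end{proof}

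\paragraph*{The Small Letters.}

\begin{lemma}\label{lem:small}
Let $v\in E$. Every tail contains a run with the following property. For each $\bar e\in B\pi(W)$ of norm $O(\sigma)$, the run has a displacement whose image under $\pi$ is within a constant of $\pi(v)-\bar e$.
\end{lemma}

\begin{proof}
\emph{The planar case.} First, $U\ne0$. Otherwise any move of a big letter has displacement $O(\sigma)$, and Lemma~\ref{lem:count} fails for $r=3$, $D=\sigma^2$ and $m=\sigma^5$. If $U=E$ there is nothing to prove, so assume that $E/U$ is a line.

Choose $x,y$ with $\pi(\omega(x,y))\ne0$, taking $y$ big if $\pi(W)\ne0$. Put $m=\sigma^2$ if $\pi(W)\ne0$, and $m=1$ otherwise. Take four blocks with letters $x,y,x,y$ in this order, those of $y$ having length at least $m$. Move $i=\pm1$ letters from the first block of $x$ to the second, and $j=\pm m$ letters from the first block of $y$ to the second. The displacement is
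\[
ia+jb-ij\,\omega(x,y)
\]
for fixed vectors $a,b$. The choices $(i,j)$ and $(-i,-j)$ have average $-ij\,\omega(x,y)$. So among the four projected displacements, one is at least $m|\pi(\omega(x,y))|$ and one is at most its negative. Using finitely many disjoint quadruples of blocks, we obtain projected displacements on both sides of all the required targets. Any two rearrangements are joined by exchanges of adjacent letters, which change the displacement by at most $C_0$. The claim follows.

\emph{The corank-one case.} Fix a big letter $y$ and put $\bar v_x=\pi(\omega(y,x))/t_y$. Then $\pi(\omega(x,x'))=t_x\bar v_{x'}-t_{x'}\bar v_x$, and $\bar v_x=0$ for big $x$. So $E/U$ has a basis $\bar v_{z_1},\ldots,\bar v_{z_k}$ with the $z_i$ small. In a run, let the height $h$ of a position now be the sum of $t_x$ over the preceding big letters. A rearrangement that changes the height of each occurrence $z$ of a small letter from $h(z)$ to $h'(z)$ has projected displacement
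\begin{equation}\label{eq:heights}
\sum_z\bigl(h(z)-h'(z)\bigr)\bar v_z+O(\sigma^2).
\end{equation}

Put $R=\sigma^3$. For each $i$ we find a run containing an occurrence of $z_i$, and a rearrangement of it with two properties: it changes the height of every small letter by $O(1)$, and it has positions at heights at least $h(z_i)+R$ and at most $h(z_i)-R$.

If $t_x$ has the same sign for all big letters, take a run in which $z_i$ lies between two blocks of big letters of length at least $R$, and leave it unchanged.

Otherwise take a run that contains $z_i$ and four blocks of big letters of length at least $4R$, with alternating signs of $t$. Cut the run at block boundaries of minimal and maximal height into three parts. One part contains a block of each sign from among the four. In each part, keep only big letters whose sign is that of the net change in height, and keep just enough of them to reproduce that change up to $O(1)$. The kept letters, part by part, form a word that comes within $O(1)$ of every original height.

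The discarded big letters have total $t$ equal to $O(1)$, and they include one of the four blocks. Arrange them as half of the positive total, then all the negative letters, then the remaining positive letters. This word rises and falls by more than $R$ from its starting height and returns to within $O(1)$ of it. Insert it at a position of height $h(z_i)+O(1)$. Then insert each small letter within $O(1)$ of its original height. This gives the required rearrangement.

Now slide the chosen $z_i$ through the rearranged run. By \eqref{eq:heights}, the projected displacement stays within $O(\sigma^2)$ of the line through $\bar v_{z_i}$, and reaches about $R\bar v_{z_i}$ and $-R\bar v_{z_i}$ in steps bounded by a constant. Use disjoint runs for $i=1,\ldots,k$ and apply Lemma~\ref{lem:paths}.
\end{proof}

We can now prove $(\ast)$. Given $v\in E$ and a tail, take a run as in Lemma~\ref{lem:small}. Let $\rho\in B$ be infinitely larger than $\|v\|+1$ and than all displacements of this run. Further along, take a run and a vector $\bar e$ as in Lemma~\ref{lem:absorb}. The first run has a displacement $f$ with $\pi(v-f)$ within a constant of $\bar e$. So $v-f$ is within a constant of a vector of norm at most $\rho$ that projects to $\bar e$, and hence within a constant of a displacement of the second run. This proves $(\ast)$ and Theorem~\ref{thm:blocks}.

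\begin{corollary}\label{cor:positive}
Let $G$ be a finitely generated nilpotent group whose Lie algebra $\g$ has class at most two. Suppose that $\dim[\g,\g]\le2$ or that $\g$ has an abelian subalgebra of codimension one. Then for all $x_1,\ldots,x_k\in G$ there is $n$ such that $\{x_1,\ldots,x_k\}^*=(x_1^*\cdots x_k^*)^n$.
\end{corollary}

\begin{proof}
Regard the $x_i$ as letters. Let $\omega(x,y)$ be the bracket of the logarithms of their images in $\overline G$, written in a basis of $[\g,\g]$ and scaled to be integral. If $\dim[\g,\g]\le2$, we may regard $\omega$ as planar. If the kernel of a linear form $t$ is abelian and $t(X_0)=1$, then $[X,Y]=t(X)[X_0,Y]-t(Y)[X_0,X]$, so after scaling $\omega$ has corank one. By \eqref{eq:bch} and Theorem~\ref{thm:blocks}, there is $n_0$ such that every word with at least $n_0$ blocks has a lexicographically smaller rearrangement with the same value in $\overline G$.

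Let $w$ have at least $n=n_0|T|$ blocks. Write $w=w_1\cdots w_{|T|}$, where each $w_i$ has such a smaller rearrangement $w_i'$. The $|T|+1$ words $w_1'\cdots w_j'w_{j+1}\cdots w_{|T|}$ have values in one coset of $T$, so two of them are equal in $G$. Cancelling, we get $w_{i+1}\cdots w_j=w_{i+1}'\cdots w_j'$ in $G$ for some $i<j$. Hence $w$ has a smaller rearrangement with the same value in $G$. The least such rearrangement has fewer than $n$ blocks.
\end{proof}

\section{Obstructions to Bounded Generation}

Both obstructions come from words that cannot be rearranged at all.

\begin{lemma}\label{lem:rigid}
Let $M$ be a monoid generated by a finite alphabet. Suppose that for every $\ell$ there are words with arbitrarily many blocks, no two consecutive ones of length at most $\ell$, each of which is the only word representing its value. Then $M$ is not boundedly generated.
\end{lemma}

\begin{proof}
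Suppose that $M=u_1^*\cdots u_r^*$, where the $u_i$ are words of length at most $\ell$. Each of the given words is then literally of the form $u_1^{n_1}\cdots u_r^{n_r}$. If $u_i$ contains two different letters, then $u_i^3$ contains two consecutive complete blocks of length at most $\ell$, so $n_i\le2$. Hence the word has at most $2r\ell$ blocks.
\end{proof}

Write $|w|_{xy}$ for the number of pairs of positions at which an $x$ precedes a $y$ in $w$.

\begin{proposition}[cf.~\cite{LRR}]\label{prop:free}
The group $N_{2,3}$ does not have property BG.
\end{proposition}

\begin{proof}
Let $a,b,c$ be free generators. By \eqref{eq:bch}, the value of a positive word $w$ determines its letter counts and the numbers $|w|_{xy}$. Let $w=a^{s_0}b^{s_1}c^{s_2}a^{s_3}\cdots$ have finitely many blocks, with $s_i>(1+\sum_{j>i}s_j)^3$. We show that a rearrangement $u$ of $w$ with
\[
|u|_{ab}\ge|w|_{ab},\qquad|u|_{bc}\ge|w|_{bc},\qquad|u|_{ca}\ge|w|_{ca}
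\]
equals $w$. Lemma~\ref{lem:rigid} then applies. The claim is invariant under cyclic permutation of the letters, and we use induction on the number of blocks. It is trivial for one block.

Put $S=\sum_{j\ge2}s_j$. Let $m\le S$ be the number of $a$'s outside the first block, and let $n$ be the number of $b$'s. Then $|u|_{cb}\le|w|_{cb}\le S^2$ and $|u|_{ba}\le|w|_{ba}\le mn$. So at most $S^2$ of the $b$'s follow the first $c$ of $u$, if there is one. If $m+1$ of the $a$'s followed it, we would have $|u|_{ba}\ge(m+1)(n-S^2)>mn$. Hence the first $s_0$ occurrences of $a$ in $u$ precede every $c$.

Delete the first $s_0$ occurrences of $a$ from $u$ and $w$, obtaining $u'$ and $w'$. The counts of $bc$ and $ca$ are unchanged, and
\[
|u'|_{ab}\ge|u|_{ab}-s_0n\ge|w|_{ab}-s_0n=|w'|_{ab}.
\]
By induction $u'=w'$. Equality then holds throughout, so the deleted letters also precede every $b$, and $u=w$.
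\end{proof}

\begin{proposition}\label{prop:three}
If $\g$ has class at least three, then $G$ does not have property BG.
\end{proposition}

\begin{proof}
A Lie algebra over $\Q$ that satisfies $[X,[X,Y]]=0$ identically has class at most two. So some two-generated subalgebra of $\g$ has class at least three. It has a four-dimensional quotient of class three, in which we can choose generators $X,Y$ with $[X,[X,Y]]\ne0$ and $[Y,[X,Y]]=0$. After scaling, these lift to the logarithms of elements $a,b\in\overline G$.

Consider a positive word with $n$ letters $a$ and $r$ letters $b$, in which the $i$-th $b$ is preceded by $q_i$ letters $a$. Its value in the quotient is
\[
\exp\Bigl(rY+\sum_iq_i\,[X,Y]+\tfrac12\sum_iq_i^2\,[X,[X,Y]]\Bigr)\exp(nX).
\]
So its value in $\overline G$ determines $n$, $r$, $\sum q_i$ and $\sum q_i^2$.

Take $q_1$ large and $q_i>(1+\sum_{j<i}q_j)^2$, and put $D=\sum_{j<r}q_j$. Let $0\le q_1'\le\cdots\le q_r'$ be integers with the same sum and the same sum of squares. If $q_r'>q_r$, then $\sum(q_i')^2>q_r^2+D^2\ge\sum q_i^2$. If $q_r'<q_r$, then by convexity $\sum(q_i')^2\le(q_r-1)^2+(D+1)^2<q_r^2$. Hence $q_r'=q_r$, and by induction $q'=q$. The word is therefore the only positive word with its value. Lemma~\ref{lem:rigid} applies to the submonoid of $\overline G$ generated by $a$ and $b$.
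\end{proof}

\section{Bounded Generation for Nilpotent Groups}

It remains to check that the last two sections cover all groups.

\begin{proposition}\label{prop:linear}
Let $\g$ have class two, with $\dim[\g,\g]\ge3$. Suppose that $[X,Y]$, $[Y,Z]$ and $[Z,X]$ are linearly dependent for all $X,Y,Z\in\g$. Then $\g$ has an abelian subalgebra of codimension one.
\end{proposition}

\begin{proof}
Some map $L=[X,\cdot\,]$ has rank at least two. Indeed, let $[X_1,Y_1]$ and $[X_2,Y_2]$ be independent. If all these maps had rank at most one, then $[X_1,Y_2]=[X_2,Y_1]=0$, and $X=X_1+X_2$ would give rank at least two.

Whenever $LY$ and $LZ$ are independent, $[Y,Z]$ lies in their span. Such pairs are Zariski dense, so the image of $L$ is $[\g,\g]$, and $L$ has rank at least three.

Fix $Y$ with $LY\ne0$, and work modulo $\Q LY$. There $L$ has rank at least two, and $[Y,Z]$ is a multiple of $LZ$ whenever $LZ\ne0$. Comparing $Z$, $Z'$ and $Z+Z'$ for independent $LZ,LZ'$ shows that the factor is a scalar $c(Y)$ that does not depend on $Z$. By skew symmetry,
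\[
[Y,Z]=c(Y)LZ-c(Z)LY\qquad\text{whenever $LY$ and $LZ$ are independent.}
\]
Choose a basis of $\g$ whose images under $L$ are pairwise independent, and let $t$ be the linear form that agrees with $c$ on it. By bilinearity, $[Y,Z]=t(Y)LZ-t(Z)LY$ for all $Y,Z$. So $t\neq0$ and $\ker t$ is abelian.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated nilpotent group, with torsion-free quotient $\overline G$ and rational Lie algebra $\g$. The following are equivalent.
\begin{enumerate}
\item Every finitely generated submonoid of $G$ is a product of finitely many cyclic submonoids.
\item $\overline G$ has class at most two and no subgroup isomorphic to $N_{2,3}$.
\item $\g$ has class at most two, and either $\dim[\g,\g]\le2$ or $\g$ has an abelian subalgebra of codimension one.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:free} and~\ref{prop:three} show that (1) implies (2).

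Assume (2). If $[X,Y]$, $[Y,Z]$ and $[Z,X]$ were independent, then $X,Y,Z$ would be independent modulo the centre. They would generate a free Lie algebra of class two, and the exponentials of suitable multiples of them would generate a copy of $N_{2,3}$ in $\overline G$. So Proposition~\ref{prop:linear} gives (3).

Finally, (3) implies (1) by Corollary~\ref{cor:positive}.
\end{proof}

\end{document}
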